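# Sharp thresholds for shuffled linear regression, from low to proportional dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** In shuffled linear regression one observes $n$ Gaussian covariates in $\mathbb R^d$ and their noisy responses in unknown order. For all $d\to\infty$ with $\limsup d/n<1$, we locate the critical noise level $\sigma_*$ up to a factor $1+o(1)$. Above $\sigma_*$ the responses are asymptotically independent of the covariates. Below it, the dependence can be detected and the regression vector can be estimated consistently. This solves the open problem of Gong, Wu and Xu, and shows that the conjectured scaling $\sigma_*^2\asymp1/(d\log d)$ fails once $d\log d\gg\log n$. We also settle the question of Lufkin, Wu and Xu on recovering the permutation when $d\sim\alpha n$. The signal-to-noise thresholds are $n^{2/(1-\alpha)}$ for almost exact recovery and $n^{\max\{4,\,2/(1-\alpha)\}}$ for exact recovery. The main tool is an asymptotic formula for the mutual information between two unordered correlated Gaussian samples.

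## 1. Introduction

Let $X\in\mathbb R^{n\times d}$ and $Z\in\mathbb R^n$ have i.i.d. standard normal entries. Let $\beta_*$ have the uniform law $\nu$ on the unit sphere, and let $\pi_*$ be a uniform permutation. All four are independent. Write $(\pi y)_i=y_{\pi(i)}$. Under $\mathbb P_1$ we observe $(X,Y)$, where
$$\pi_*Y=\rho X\beta_*+sZ,\qquad \rho=(1+\sigma^2)^{-1/2},\quad s=\sigma\rho,\quad\sigma>0 .$$
This is the model of [GWX], rescaled so that $Y\sim N(0,I)$. Under $\mathbb P_0$, $X$ and $Y$ are independent with the same marginals. The signal-to-noise ratio is $\mathrm{SNR}=\sigma^{-2}$. Recovery of $\pi_*$ is *exact* if it makes no errors with high probability (w.h.p.), and *almost exact* if it makes $o(n)$ errors w.h.p.

### Previous results

Gong, Wu and Xu [GWX] proved the following for $d\to\infty$.

- Detection is impossible if $\sigma^2\ge(1+\varepsilon)\pi^2/(3d\log d)$ and $d\le n/\log^3n$.
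- Detection and consistent estimation of $\beta_*$ are possible if $\sigma^2\le c/(d\log d)$ and $d=o(\log n/\log\log n)$.
- Detection is possible if $\sigma^2=o((d\log d)^{-2})$ and $d=o(n/\log n)$.

They left the threshold in higher dimensions open. Li [Li] records the conjecture that it remains $\sigma^2\asymp1/(d\log d)$.

For $d=o(n)$, Lufkin, Wu and Xu [LWX] found the thresholds $\mathrm{SNR}=n^{2+o(1)}$ for almost exact recovery and $n^{4+o(1)}$ for exact recovery. They left the case $d\sim\alpha n$ open. There the best sufficient condition was $\mathrm{SNR}\ge n^{C/(1-\alpha)}$ with $C$ unspecified [PWC], and the known lower bounds did not depend on $\alpha$.

### New results

Let $(U_i,V_i)_{i\le n}$ be i.i.d. pairs of standard normals with correlation $\rho$. Let $I_n(\sigma)$ be the mutual information between the unordered sets $\mathsf U=\{U_i\}$ and $\mathsf V=\{V_i\}$. Put
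$$\Psi(a)=\sum_{m\ge1}m^{-2}\operatorname{erf}\big(\sqrt{ma/2}\big).$$
Then $\Psi(a)/a$ decreases strictly from $\infty$ to $0$, $\Psi(\infty)=\pi^2/6$, and $\Psi(a)\sim\zeta(3/2)\sqrt{2a/\pi}$ as $a\to0$.

Throughout, $d\to\infty$ and $\alpha=d/n$ is bounded away from $1$. Every such sequence has a subsequence in one of the following regimes, so we assume that it lies in one of them.

| Regime | Range | Critical noise $\sigma_*$ |
|---|---|---|
| I | $d\log d\ll\log n$ | $\pi/\sqrt{6d\log d}$ |
| II | $d\log d\sim\kappa\log n$, $0<\kappa<\infty$ | $\sqrt{a/\log n}$, where $\Psi(a)/a=\kappa$ |
| III | $\log n\ll d\log d\ll n$ | $\dfrac{\zeta(3/2)}{\sqrt{2\pi}}\cdot\dfrac{\sqrt{\log(n/(d\log d))}}{d\,\log(d/\sqrt{\log n})}$ |
| IV | $d\log d\asymp n$ | the root of $I_n(\sigma)=d\log n$, which is of order $1/n$ |
| V | $d\log d\gg n$ | $\sqrt{1-\alpha}\;(e\alpha)^{\frac{\alpha}{2(1-\alpha)}}\,(e/n)^{\frac1{1-\alpha}}$ |

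**Theorem 1.** Fix $\varepsilon\in(0,1)$.

(a) If $\sigma\ge(1+\varepsilon)\sigma_*$, then $\mathrm{TV}(\mathbb P_0,\mathbb P_1)\to0$. Every unit-vector estimator $\hat\beta$ has $\mathbb E_1\langle\hat\beta,\beta_*\rangle^2\to0$. Every estimator $\hat\pi$ agrees with $\pi_*$ in $o(n)$ positions in expectation.

(b) If $\sigma\le(1-\varepsilon)\sigma_*$, then $\mathrm{TV}(\mathbb P_0,\mathbb P_1)\to1$, and some estimator has $\mathbb E_1\|\hat\beta-\beta_*\|^2\to0$. A test with vanishing errors runs in time $n^{1+o(1)}$ in regime I and in polynomial time in regime II.

**Theorem 2.** Suppose $\sigma\le(1-\varepsilon)\sigma_*$. Almost exact recovery of $\pi_*$ is possible if and only if $n\sigma\to0$. Exact recovery is possible if and only if $n^2\sigma\to0$. If $\sigma\le c\sigma_*$, for a small constant $c$ depending on $\limsup\alpha$, the estimators need to know neither $\sigma$ nor the scale of $Y$.

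These give the SNR thresholds in the abstract. The last sentence of Theorem 2 shows that the same exponents hold for an arbitrary unknown $\beta_*\ne0$, as in [LWX]. When $d/n$ tends to a limit in $(1/2,1)$, the problem jumps at $\sigma_*$ directly from undetectable to exactly solvable.

The formulas in regimes I–III come from the next result. Let $L_\rho(U,V)$ be the density of $(\mathsf U,\mathsf V)$ with respect to the product of its marginals, so that $I_n=\mathbb E\log L_\rho$.

**Theorem 3.** If $s\to0$ and $ns\to\infty$, then
$$\mathbb E\,|\log L_\rho(U,V)-J|=o(J),\qquad J=J(n,s):=\frac{\Psi(s^2\log(ns))}{2s^2}.$$

Woo [Wo] studies a Poisson analogue of $I_n$ at fixed and low intensity. Theorem 3 concerns the opposite, high-density limit.

Finally, Li [Li] showed that polynomials of degree $o(d^{1/4})$ cannot separate $\mathbb P_1$ from $\mathbb P_0$, and conjectured that degree $\Theta(d)$ suffices when $\sigma=0$. The next result shows that it does not.

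**Proposition 4.** If $D\le(1-\varepsilon)\frac3{4\pi^2}(d\log d)^2$, then for every $\sigma\ge0$,
$$\sup_{\deg f\le D}\ \mathbb E_1f\big/\sqrt{\mathbb E_0f^2}=1+o(1).$$

We do not obtain a closed form for $\sigma_*$ in regime IV. Apart from the tests in Theorem 1(b), we do not claim that our procedures are efficient.

### Method

In regimes I–IV, $\sigma_*$ balances the information $I_n(\sigma)$ against the cost $d\log(1/\sigma)$ of describing $\beta_*$ to precision $\sigma$. Section 3 computes the information through an entropic central limit theorem for histograms. Section 4 shows that a posterior sample is either very close to $\beta_*$ or nearly orthogonal to it. Sections 5–7 draw the conclusions.

The cycle-index method comes from [BH, JWX, GWX], and histogram statistics appear in [JWX, GWX]. The posterior analysis is in the spirit of [RXZ, GWX]. Comparing discrete entropy with Gaussian entropy is classical; see [GK].

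## 2. Preliminaries

Let $\gamma$ be the standard normal law, with density $\phi$ and orthonormal Hermite polynomials $\psi_k$. The Mehler kernel is
$$\ell_r(u,v)=\frac1{\sqrt{1-r^2}}\exp\Big(\frac{2ruv-r^2(u^2+v^2)}{2(1-r^2)}\Big)=\sum_{k\ge0}r^k\psi_k(u)\psi_k(v).$$
It defines operators $T_r$ on $L^2(\gamma)$ with $T_rT_{r'}=T_{rr'}$. Direct integration gives
$$\int_{-R}^R\ell_r(x,x)\,d\gamma(x)=\frac1{1-r}\operatorname{erf}\Big(R\sqrt{\tfrac{1-r}{2(1+r)}}\Big)\le\frac R{\sqrt{1-r^2}}.\tag{1}$$
We have
$$L_r(u,v)=\frac1{n!}\sum_\pi\prod_i\ell_r(u_i,v_{\pi(i)})=\sum_\lambda r^{|\lambda|}\psi_\lambda(u)\psi_\lambda(v).\tag{2}$$
Here $\lambda$ ranges over partitions with at most $n$ parts, and the $\psi_\lambda$ are the orthonormal symmetrized Hermite products.

Let $k$ be a positive semidefinite kernel on a probability space, with summable eigenvalues $1\ge\mu_0\ge\mu_1\ge\cdots$. For i.i.d. points $\xi_i$, the cycle-index identity [BH, JWX] states that
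$$\mathbb E\frac1{m!}\sum_{\pi\in S_m}\prod_{i}k(\xi_i,\xi_{\pi(i)})=\sum_{j_1\le\dots\le j_m}\mu_{j_1}\cdots\mu_{j_m}\le\prod_{j\ge1}(1-\mu_j)^{-1}.\tag{3}$$

For a bivariate law $P$, let $I_m(P)$ be the mutual information between the two unordered samples formed from $m$ i.i.d. pairs. Let $\chi^2(P)$ be the $\chi^2$-divergence of $P$ from the product of its marginals, and let $\mathrm{mc}(P)$ be its maximal correlation.

The second moment of the likelihood ratio of the two samples is given by (3), with $\mu_0=1$, $\mu_1=\mathrm{mc}(P)^2$ and $\sum_{j\ge1}\mu_j=\chi^2(P)$ [JWX, Theorem 1]. Jensen's inequality therefore gives
$$I_m(P)\le\frac{\chi^2(P)}{1-\mathrm{mc}(P)^2},\qquad\text{and also}\quad\mathrm{mc}(P)^2\le\chi^2(P).\tag{4}$$

We also use two elementary facts. First,
$$\mathbb Ee^{-\xi}\le1\quad\Longrightarrow\quad\mathbb E|\xi|\le\mathbb E\xi+2.\tag{5}$$
Second, replacing $Y$ by $qY+\sqrt{1-q^2}Z'$ with fresh noise $Z'$ preserves $\mathbb P_0$ and changes $\rho$ to $q\rho$. So every task gets harder as $\sigma$ grows.

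## 3. The information in an unordered sample

This section proves Theorem 3. Fix $A\ge2$ and $\delta\in(0,1/2)$. Define $R_0$ by $ns\phi(R_0)=R_0$, so that $R_0\sim\sqrt{2\log(ns)}$. Put $R=\min\{R_0,A/s\}$.

Choose equally spaced points $-R=x_1<\dots<x_K=R$ with spacing $h\in[\delta s/2,\delta s]$. They cut $\mathbb R$ into bins $B_0,\dots,B_K$, of which $B_0$ and $B_K$ are unbounded. Since $J\asymp\min\{s^{-2},R_0/s\}$, we have $R/s\le CAJ$. For fixed $A$ and $\delta$, also $K\asymp J\to\infty$. Set
$$F_k=\#\{i:U_i<x_k\},\qquad F'_k=\#\{i:V_i<x_k\},\qquad W=(F,F')\in\mathbb Z^{2K}.$$
In Steps 1 and 4 the constants $C$ are absolute.

### Step 1. Binning loses little information

We claim that
$$I_n-I(F;F')\le\big(Ce^{-A/4}+CA\delta+o(1)\big)J.\tag{6}$$
By the chain rule and symmetry,
$$I_n-I(F;F')=I(\mathsf U;\mathsf V\mid F)+I(F;\mathsf V\mid F')\le2I(\mathsf U;\mathsf V\mid F).$$
For an interval $B$, let $n_B=\#\{i:U_i\in B\}$, and let $P_B$ be the law of a pair given $U\in B$. Given the counts, the pairs belonging to different bins are independent. Revealing which bin each $V_i$ came from gives
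$$I(\mathsf U;\mathsf V\mid F)\le\sum_B\mathbb E\,I_{n_B}(P_B).\tag{7}$$

Write $p_u=N(\rho u,s^2)$. Then $1+\chi^2(p_u\|p_{u'})\le e^{(u-u')^2/s^2}$. If $|B|\le h$, convexity gives $\chi^2(P_B)\le e^{\delta^2}-1$, so $I_m(P_B)\le2\delta^2$ by (4). The bounded bins thus contribute at most $C\delta R/s$ to (7). The unbounded bins require two cases.

*Case $R=R_0$.* Subdivide them into intervals of length $h$. The $k$-th interval on either side has expected count $\bar n_k\le Re^{-Rhk}$, for $k\ge0$. Its count has entropy at most that of a geometric variable with the same mean, which is at most $2\sqrt{\bar n_k}$. The interval is nonempty with probability at most $\sqrt{\bar n_k}$.

Reveal these counts, at the cost of their entropy, and apply (7) to the finer partition. The additional cost is at most
$$C\sum_k\sqrt{\bar n_k}\le C\sqrt R\,\big(1+1/(Rh)\big)=o(R/s).$$

*Case $R=A/s$.* Now $J\asymp s^{-2}$. Let $B=(R,\infty)$. The $V$-marginal of $P_B$ is a mixture of the laws $p_{u'}$. When comparing it with $p_u$, keep only the components with $|u'-u|\le s$. Convexity gives
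$$1+\chi^2(P_B)\le e\int_R^\infty\frac{\phi(u)\,du}{\gamma(B\cap[u-s,u+s])}\le e\Big(1+\int_{R+s}^\infty\frac2se^{-us/4}du\Big)\le e\Big(1+\frac{8e^{-A/4}}{s^2}\Big).$$
For $u\le R+s$ we bounded the denominator below by $\gamma[R,R+s]$, and for larger $u$ by $\frac s2\phi(u-s/2)$.

It remains to bound the maximal correlation; compare [KO]. Under $P_B$ the hazard rate of $U$ is at least $R$, so $U$ is a $1/R$-Lipschitz image of a standard exponential variable. Its Poincaré constant is therefore at most $4/R^2\le\sigma^2$. That of $V/\rho=U+\sigma Z$ is at most $2\sigma^2$.

For $g(y)=\mathbb E[f(U)\mid V/\rho=y]$ we have $g'(y)=\sigma^{-2}\mathrm{Cov}(f(U),U\mid y)$. Strong log-concavity gives $\mathrm{Var}(U\mid y)\le\sigma^2$. Hence
$$\mathrm{Var}\,g\le2\,\mathbb E\,\mathrm{Var}(f\mid y)=2(\mathrm{Var}f-\mathrm{Var}\,g).$$
So $\mathrm{mc}(P_B)^2\le2/3$, and (4) completes the proof of (6).

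### Step 2. The histograms have nearly Gaussian entropy

For later use, keep the bins fixed but allow the pairs any correlation $r>0$ with $s^2/4\le1-r^2\le s^2$. Let $\Sigma_r=\mathrm{Cov}(W)$.

**Lemma 5.** Uniformly in such $r$,
$$\operatorname{tr}\Sigma_r^{-1}=o(K),\qquad H(W)\ge\tfrac12\log\det(2\pi e\Sigma_r)-o(K).$$

*Proof.* Constants here may depend on $A$ and $\delta$. Let $w_{ij}=n\,\mathbb P(U\in B_i,V\in B_j)$. Let $m_i=ns\phi(z_i)$, where $z_i\in\overline{B_i}\cap[-R,R]$. Then $m_i\ge R_0\to\infty$ and $m_j/m_i\le e^{C|i-j|}$. For each fixed $b\ge1$,
$$w_{ij}\ge c_bm_i\quad(|i-j|\le b),\qquad w_{ij}\le Cm_ie^{-c(i-j)^2}\quad(i\ne j).\tag{8}$$

For the lower bound, integrate the joint density over an $h\times h$ square, using $(1-r)R\le As$. For the upper bound with $B_i$ bounded, note that the cell forces $|V-rU|\ge(|i-j|-1)h-As$. The case of bounded $B_j$ follows from $w_{ij}=w_{ji}$. Finally, $w_{0K}\le n\phi(R)e^{-R^2/2s^2}$, which suffices because $K\asymp R/s\ge1/s$.

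*A lattice basis.* A pair in cell $(i,j)$ contributes
$$a_{ij}=\big((1_{i<k})_{1\le k\le K},\,(1_{j<k})_{1\le k\le K},\,1\big)\in\mathbb Z^{2K+1}$$
to the vector consisting of $W$ and the sample size. Call $(0,0),(1,0),(1,1),(2,1),\dots,(K,K)$ the *staircase* cells. Consecutive differences of their vectors are the first $2K$ unit vectors, and $a_{KK}$ is the last one. So the staircase vectors form a basis of $\mathbb Z^{2K+1}$. Each $a_{ij}$ is an alternating sum of at most $2|i-j|+1$ of them, with indices between $i$ and $j$.

*Poissonization.* For cells $e=(i,j)$, let $\Xi_e\sim\mathrm{Poisson}(w_e)$ be independent. Put $N=\sum_e\Xi_ea_e$, and let $N_b$ be the same sum restricted to the band $|i-j|\le b$. Their covariances $\Omega\succeq\Omega_b$ are the corresponding sums of $w_ea_ea_e^\top$. By Cauchy–Schwarz, if $v=\sum c_ea_e$ over cells of the band, then
$$v^\top\Omega_b^{-1}v\le\sum c_e^2/w_e.\tag{9}$$

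The matrix $\Sigma_r$ is the Schur complement in $\Omega$ of its last diagonal entry, which equals $n$. Hence $\det\Omega=n\det\Sigma_r$, and $\Sigma_r^{-1}$ is a principal block of $\Omega^{-1}$. Applying (9) to unit vectors shows that the diagonal entries of $\Sigma_r^{-1}$ are $O(1/R_0)$. This is the first assertion.

By (9) we also have $a_{ij}^\top\Omega_b^{-1}a_{ij}\le Ce^{C|i-j|}/m_i$, with $C$ independent of $b$. Together with (8), this gives
$$\log\det\Omega-\log\det\Omega_b\le\operatorname{tr}\big[\Omega_b^{-1}(\Omega-\Omega_b)\big]\le\epsilon_bK,\tag{10}$$
where $\epsilon_b\to0$ as $b\to\infty$.

*The entropy of $N_b$.* Let $\Xi'$ list the counts in the band that are off the staircase. The linear map from the band counts to $(N_b,\Xi')$ is unimodular. Let $\Gamma$ be the residual covariance in the linear regression of $\Xi'$ on $N_b$. Then
$$\det\Omega_b\cdot\det\Gamma=\prod_{\text{band}}w_e .$$

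The matrix $\Gamma^{-1}$ is a principal block of the precision matrix of $(N_b,\Xi')$. Raising one coordinate of $\Xi'$ by one, with $N_b$ and the other coordinates fixed, changes at most $2b+2$ counts, each by $\pm1$. So each diagonal entry of $\Gamma^{-1}$ is at most $(2b+2)/\min_{\text{band}}w_e=o(1)$.

Add independent uniform noise on a unit cube to $\Xi'$ and subtract the linear predictor. The Gaussian maximum-entropy bound gives
$$H(\Xi'\mid N_b)\le\tfrac12\log\det\big(2\pi e(\Gamma+I/12)\big)\le\tfrac12\log\det(2\pi e\Gamma)+o(K).$$
Each of the $O(bK)$ band counts has entropy $\frac12\log(2\pi ew_e)+o(1)$, uniformly. Therefore
$$H(N_b)=\sum_{\text{band}}H(\Xi_e)-H(\Xi'\mid N_b)\ge\tfrac12\log\det(2\pi e\Omega_b)-o(K).$$

*Return to fixed $n$.* Let $H_m$ be the entropy of $W$ for a sample of size $m$. The increment $H_m-H_{m-1}$ is the mutual information between a sum of $m$ i.i.d. vectors and its first summand. It decreases in $m$ by data processing, so $H_m$ is concave [KV]. Let $M\sim\mathrm{Poisson}(n)$ be the last coordinate of $N$. Then
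$$H(W)\ge\mathbb EH_M=H(N)-H(M)\ge H(N_b)-\tfrac12\log n-O(1).$$
Now use (10) and $\det\Omega=n\det\Sigma_r$, and let $b\to\infty$. ∎

### Step 3. Concentration

Let $\widetilde W$ be $W$ plus independent uniform noise on $[-\frac12,\frac12]^{2K}$. Its density at $\widetilde W$ is $p(W)$, where $p$ denotes probability mass functions. Its covariance is $\widetilde\Sigma_r=\Sigma_r+I/12$. Let $g_r$ be the Gaussian density with the same mean and covariance, and put
$$Q_r=(\widetilde W-\mathbb EW)^\top\widetilde\Sigma_r^{-1}(\widetilde W-\mathbb EW).$$

By Lemma 5, $\log\det\widetilde\Sigma_r=\log\det\Sigma_r+o(K)$ and
$$\mathrm{KL}(\widetilde W\,\|\,g_r)=\tfrac12\log\det(2\pi e\widetilde\Sigma_r)-H(W)=o(K).$$
By (5), $\mathbb E|\log p(W)-\log g_r(\widetilde W)|=o(K)$.

Under $g_r$ we have $Q_r\sim\chi^2_{2K}$. For every small fixed $u>0$, the Donsker–Varadhan inequality gives $u\,\mathbb E|Q_r-2K|\le o(K)+Cu^2K$. Hence, with errors measured in $L^1$,
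$$Q_r=2K+o(K),\qquad-\log p(W)=\tfrac12\log\det(2\pi e\Sigma_r)+o(K).\tag{11}$$

Let $\Sigma_F=\mathrm{Cov}(F)$. Passing to a marginal decreases relative entropy, and $\operatorname{tr}\Sigma_F^{-1}\le\operatorname{tr}\Sigma_r^{-1}$. So the same argument gives
$$-\log p(F)=\tfrac12\log\det(2\pi e\Sigma_F)+o(K),\tag{12}$$
and likewise for $F'$.

Take $r=\rho$, and set
$$G=\log\det\Sigma_F-\tfrac12\log\det\Sigma_\rho,\qquad\iota=\log\frac{p(W)}{p(F)p(F')}.$$
Then $\mathbb E|\iota-G|=o(K)$. Since $\mathbb E[e^\iota/L_\rho]=1$, we may apply (5) to $\log L_\rho-\iota$. This gives
$$\mathbb E|\log L_\rho-G|\le I_n-I(F;F')+o(J).\tag{13}$$

### Step 4. Evaluation of $G$

This is a Szegő-type trace computation. Write $T=T_\rho$. Let $\mathcal P$ be the orthogonal projection of $L^2(\gamma)$ onto functions that are constant on bins. Let $\mathcal Q$ be multiplication by $1_{[-R,R]}$.

The canonical correlations of $F$ and $F'$ are the eigenvalues of $\mathcal PT\mathcal P$ on the mean-zero functions in the range of $\mathcal P$. Thus
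$$G=\sum_{m\ge1}\frac{\tau_m}{2m},\qquad\tau_m=\operatorname{tr}\big[(\mathcal PT\mathcal P)^{2m}\big]-1.$$
Let $\bar T=\mathcal P\mathcal QT\mathcal Q\mathcal P$ and $q_m=\|\mathcal QT^m\|_{\rm HS}^2$. Interlacing gives $|\tau_m-\operatorname{tr}\bar T^{2m}|\le1$. Jensen's inequality gives $\operatorname{tr}\bar T^{2m}\le q_m$.

The number $q_m$ equals (1) with $r=\rho^{2m}$. So $q_m\le CR/(s\sqrt m)$ for $m\le s^{-2}$, and for fixed $m$,
$$q_m\sim\frac{\operatorname{erf}(Rs\sqrt m/2)}{ms^2}.$$
For $m>s^{-2}$ we have $\tau_m\le\sum_{k\ge1}\rho^{2mk}\le1/(ms^2)$. Hence $\tau_m\le CR/(s\sqrt m)$ for all $m$.

Next we compare $\bar T$ with $\mathcal QT$. Put
$$y=\frac{(v-\rho u)^2+(u-\rho v)^2}{s^2}\ge\frac{(u-v)^2}{s^2}.$$
Then
$$\ell_\rho^2\,\phi(u)\phi(v)=\frac{e^{-y/2}}{2\pi s^2},\qquad|\nabla\log\ell_\rho|^2\le\frac y{s^2}.$$
The kernel of $\bar T$ is the average of $\ell_\rho$ on each bounded cell, and zero elsewhere. On each such cell, $\gamma\otimes\gamma$ is log-concave, so it has Poincaré constant at most $h^2$ by the Payne–Weinberger inequality. Integrating against $\gamma\otimes\gamma$,
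$$\|\mathcal QT-\bar T\|_{\rm HS}^2\le\iint_{|u|\le R<|v|}\ell_\rho^2+h^2\iint_{[-R,R]^2}|\nabla\ell_\rho|^2\le C+C\delta^2R/s.$$

The identity $\mathcal QT^{k+1}-\bar T^{k+1}=(\mathcal QT^k-\bar T^k)T+\bar T^k(\mathcal QT-\bar T)$ gives
$$\|\mathcal QT^m-\bar T^m\|_{\rm HS}\le m\|\mathcal QT-\bar T\|_{\rm HS}.$$
So $|\tau_m-q_m|\le Cm(\delta+o(1))R/s$ for fixed $m$. Use this for $m\le\delta^{-2/3}$, and the uniform bound for larger $m$. We obtain
$$\Big|G-\frac1{2s^2}\sum_m\frac{\operatorname{erf}(Rs\sqrt m/2)}{m^2}\Big|\le\big(C\delta^{1/3}+o(1)\big)\frac Rs .$$

With $R_0$ in place of $R$, the subtracted expression is $(1+o(1))J$. Passing from $R_0$ to $R$ multiplies each term by a factor in $[\operatorname{erf}(A/2),1]$. Hence
$$|G-J|\le\big(Ce^{-A/4}+CA\delta^{1/3}+o(1)\big)J.\tag{14}$$
Combine (6), (13) and (14). Letting $\delta\to0$ and then $A\to\infty$ proves Theorem 3. ∎

## 4. The posterior has no intermediate overlaps

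The likelihood ratio $L=d\mathbb P_1/d\mathbb P_0$ equals $\int L_\beta\,d\nu(\beta)$, where
$$L_\beta:=L_\rho(X\beta,Y)=\frac1{n!}\sum_\pi s^{-n}\exp\Big(\frac{\|Y\|^2}2-\frac{\|\pi Y-\rho X\beta\|^2}{2s^2}\Big).\tag{15}$$
Since $\mathbb E_1[1/L]=1$, the variable $1/L$ is tight under $\mathbb P_1$. Let $(\tilde\beta,\tilde\pi)$ be a sample from the posterior. Then $(X,Y,\tilde\beta,\tilde\pi)$ has the same law as $(X,Y,\beta_*,\pi_*)$.

Write $t=\langle\beta,\beta_*\rangle$ and $\theta=\sqrt{1-t^2}$. Under $\nu$, $\theta^2\sim\mathrm{Beta}(\frac{d-1}2,\frac12)$, which stochastically dominates $\mathrm{Beta}(\frac{d-1}2,1)$. Hence
$$\nu(\theta\le x)\le x^{d-1}.\tag{16}$$
Define
$$\theta_0=\min\Big\{\frac5{\sqrt{d\log d}},\frac{24\sqrt{\log n}}d\Big\}\ \text{ in regimes I–IV},\qquad\theta_0=\frac1{d\log n}\ \text{ in regime V}.$$
Call $\beta$ *near* if $\theta\le\theta_0$, *far* if $|t|\le d^{-1/4}$, and *intermediate* otherwise. Split the integral accordingly as $L=L_{\rm near}+L_{\rm int}+L_{\rm far}$.

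### A regularity event

Let $S(x)=\frac1n\sum_{i\ne j}e^{-(Y_i-Y_j)^2/4x^2}$. Then $\mathbb ES(x)\le nx$ and $\mathrm{Var}\,S(x)\le C(x+nx^2)$. Apply Chebyshev's inequality at dyadic scales and use monotonicity in $x$. The following event then has probability $1-o(1)$:
$$\mathcal G=\big\{\|Y\|_\infty\le2\sqrt{\log n},\ \ \|Y\|^2\le2n,\ \ S(x)\le4nx\text{ for all }x\ge n^{-3/2}\big\}.$$

The permanent of a nonnegative matrix is at most the product of its row sums. By the AM–GM inequality, on $\mathcal G$,
$$\sum_\pi e^{-\|\pi Y-Y\|^2/4x^2}\le(1+4nx)^n\qquad(x\ge n^{-3/2}).\tag{17}$$
Also, for such $x$, at most $6n^2x$ responses lie within $x$ of another response.

Let $\mathcal B(y)=\{\pi:\|\pi Y-Y\|\le y\sqrt n\}$. By (17), $|\mathcal B(y)|\le e^{ny^2/4x^2}(1+4nx)^n$. Each member of $\mathcal B(y)$ moves at most $6n^2x+ny^2/x^2$ indices. Taking $x=\max\{y,1/n\}$, and then $x=\max\{\sqrt{y/n},n^{-3/2}\}$, gives two facts on $\mathcal G$:

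- **(B1)** $|\mathcal B(y)|\le C^n(1+ny)^n$.
- **(B2)** If $y=o(1/n)$, then $|\mathcal B(y)|=e^{o(n)}$, and every member of $\mathcal B(y)$ moves $o(n)$ indices.

**Lemma 6.** Under $\mathbb P_1$, for any noise level, $L_{\rm int}\to0$ in probability and $\mathbb E_1L_{\rm far}\le1+o(1)$. If $s\to0$, then
$$\mathbb P_1\big(\tilde\beta\text{ is near},\ \|\tilde\beta-\beta_*\|>2\theta_0\big)\to0.$$

*Proof.* Given $(Y,\beta_*,\pi_*)$, we have $X\beta\sim N(\rho t\,\pi_*Y,(1-\rho^2t^2)I)$. The semigroup property and (2) give
$$\mathbb E_1[L_\beta\mid Y,\beta_*,\pi_*]=L_{\rho^2t}(Y,Y)\le L_r(Y,Y),\qquad r:=|t|.\tag{18}$$
We claim that
$$\mathbb E[L_r(Y,Y);\mathcal G]\le\theta^{-d/2}\qquad\text{for }\theta_0\le\theta\le1/16.\tag{19}$$
This follows from three bounds.

(i) As in [GWX], (3) gives, for every $r\in[0,1)$,
$$\log\mathbb EL_r(Y,Y)\le\sum_m\frac{r^m}{m(1-r^m)}\le\frac{\pi^2}6\frac r{1-r}\le\frac{4r}{\theta^2}.$$
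This proves (19) for $\theta\ge5/\sqrt{d\log d}$, since $\theta^2\log(1/\theta)$ is increasing on $(0,1/16]$.

(ii) Truncate $\ell_r$ to $|u|,|v|\le2\sqrt{\log n}$. Its eigenvalues satisfy $\mu_k\le r^k$, and their sum is at most $2\sqrt{\log n}/\theta$ by (1). For $\mu\le r$ we have $-\log(1-\mu)\le\frac\mu r\log\frac1{1-r}$. So (3) gives
$$\log\mathbb E[L_r(Y,Y);\mathcal G]\le\frac{12\sqrt{\log n}}\theta\log\frac1\theta .$$
This proves (19) for $\theta\ge24\sqrt{\log n}/d$.

(iii) On $\mathcal G$, for $\theta\ge n^{-3/2}$, inequality (17) gives
$$L_r(Y,Y)=\frac{e^{r\|Y\|^2/(1+r)}}{n!\,\theta^n}\sum_\pi e^{-r\|\pi Y-Y\|^2/2\theta^2}\le\Big[e^2\Big(4+\frac1{n\theta}\Big)\Big]^n .$$
In regime V this is $e^{o(d\log n)}$ for $\theta\ge\theta_0$. That proves (19) in the remaining range $\theta_0\le\theta\le24\sqrt{\log n}/d=n^{-1+o(1)}$.

By (16) and (19), the range $\theta_0<\theta\le1/16$ contributes at most
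$$\sum_{k\ge4}2^{-k(d-1)}2^{(k+1)d/2}=o(1)$$
to $\mathbb E_1[L_{\rm int};\mathcal G]$. For $\theta>1/16$, bound (i) is $O(1)$, and $\nu(|t|>d^{-1/4})\le d^{-1/2}$. For far $\beta$, bound (i) is $o(1)$. This proves the first two assertions.

A near vector lies within $2\theta_0$ of $\beta_*$ or of $-\beta_*$. Put $\bar X=n^{-1/2}\sum X_i$ and $\bar Y=n^{-1/2}\sum Y_i$. Both $\bar Y-\rho\langle\bar X,\beta_*\rangle$ and $\bar Y-\rho\langle\bar X,\tilde\beta\rangle$ have law $N(0,s^2)$. So $\|\tilde\beta+\beta_*\|\le2\theta_0$ forces $|\bar Y|\le\theta_0\|\bar X\|+O_P(s)$. The right side is $o_P(1)$ because $\theta_0\sqrt d\to0$. Since $\bar Y\sim N(0,1)$, this event has vanishing probability. ∎

In regime V, suppose $s=o(1/n)$. W.h.p. $\|X\|_{\rm op}\le3\sqrt n$, and both $(\beta_*,\pi_*)$ and $(\tilde\beta,\tilde\pi)$ have residual norm at most $2s\sqrt n$. So, outside an event of vanishing probability,
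$$\tilde\beta\text{ near}\quad\Longrightarrow\quad\|\tilde\pi Y-\pi_*Y\|\le(4s+6\theta_0)\sqrt n=o(n^{-1/2}).\tag{20}$$

## 5. Proof of Theorem 1

### The likelihood of the truth

Put $\Theta=d\log(1/\sigma_*)$.

**Lemma 7.** In regimes I–IV, $\Theta\sim d\log(1/\theta_0)$. Moreover, there is $c>0$ such that w.h.p. under $\mathbb P_1$:

- $\log L_{\beta_*}\le(1-c)\Theta$ if $\sigma=(1+\varepsilon)\sigma_*$;
- $\log L_{\beta_*}\ge(1+c)\Theta$ if $\sigma=(1-\varepsilon)\sigma_*$.

*Proof.* In regimes I and II, both $\log(1/\sigma_*)$ and $\log(1/\theta_0)$ are asymptotic to $\frac12\log d$. In regime III both are asymptotic to $\log(d/\sqrt{\log n})$, and $\log(n\sigma_*)\sim\log(n/(d\log d))$.

Substitute $\sigma=u\sigma_*$, with $u$ fixed, into $J$. The ratio $J/\Theta$ tends to $u^{-2}$ in regime I, to $\Psi(u^2a)/(u^2\Psi(a))$ in regime II, and to $u^{-1}$ in regime III. Each limit is strictly decreasing in $u$ and equals $1$ at $u=1$. Theorem 3 now gives the claim in these regimes.

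In regime IV, $d\log n\asymp n$. Keeping only the true permutation in (2) gives $I_n\ge n\log(1/(ns))$. Theorem 3 and monotonicity give $I_n=o(n)$ whenever $ns\to\infty$. Hence $\sigma_*\asymp1/n$, so $\Theta\sim d\log n\sim d\log(1/\theta_0)$. It also follows that $I_n(B\sigma_*)\le I_n(\sigma_*)/2$ for some constant $B$ and all large $n$.

Now $I_n$ is convex in $\log(1/\rho)$. Indeed, given $U$, it is a relative entropy along the Ornstein–Uhlenbeck flow started from a random rearrangement of $U$, and relative Fisher information decreases along that flow. Convexity gives
$$|I_n((1\pm\varepsilon)\sigma_*)-I_n(\sigma_*)|\ge c'n.$$

It remains to prove concentration in regime IV. Let $\xi=\log(L^{(n)}_\rho/L_\rho^{(n-1)})$ be the change caused by adding the $n$-th pair. Since $e^\xi\ge\ell_\rho(U_n,V_n)/n$, we have $\mathbb Ee^{-\xi}\le n$. Symmetrizing over the first $n-1$ points gives
$$\mathbb Ee^\xi=\int L^{(n)}_\rho\,\ell_\rho(u_n,v_n)\,d\gamma^{\otimes2n}=1-\frac1n+\frac1{ns^2}=O(n).$$
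So $\mathbb E\xi^2=O(\log^2n)$. The Efron–Stein inequality gives $\mathrm{Var}\log L_\rho=O(n\log^2n)=o(n^2)$. ∎

Let $L^{\pi}$ be the $\nu$-integral of the $\pi$-th term of (15), including the factor $1/n!$. The posterior probability of $\pi$ is $L^\pi/L$.

**Lemma 8.** In regime V with $\sigma\asymp\sigma_*$, under $\mathbb P_1$,
$$\log L^{\pi_*}=(n-d)\log(\sigma_*/\sigma)+o_P(n).$$

*Proof.* Here $s=o(1/n)$ and $\log(1/s)=O(\log n)$. W.h.p. the singular values of $X$ lie in $[c\sqrt n,3\sqrt n]$ and $\|Z\|\le2\sqrt n$. The residual is $sZ-\rho X(\beta-\beta_*)$. So the region $\|\beta-\beta_*\|>s\log n$ contributes at most $e^{-c'n\log^2n}$, which is negligible.

On the remaining cap, $\beta-\beta_*=w+O(s^2\log^2n)$ with $w\perp\beta_*$. Replacing $\beta-\beta_*$ by $w$ changes the exponent by $o(n)$, and the Jacobian is $1+o(1)$. Extending the $w$-integral to all of $\beta_*^\perp$ is again negligible. Let $X'$ be the restriction of $X$ to $\beta_*^\perp$. Gaussian integration gives
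$$L^{\pi_*}=e^{o_P(n)}\,\frac{s^{-n}e^{n/2}}{n!\,|\mathbb S^{d-1}|}\cdot\frac{(2\pi\sigma^2)^{(d-1)/2}\,e^{-(n-d)/2}}{\sqrt{\det X'^\top X'}} .$$

The determinant is distributed as a product of independent $\chi^2_k$ variables, $n-d+2\le k\le n$. It therefore equals $e^{o_P(n)}n!/(n-d)!$. Also $|\mathbb S^{d-1}|=(2\pi e/d)^{d/2}e^{o(n)}$. Stirling's formula yields
$$L^{\pi_*}=e^{o_P(n)}\sigma^{-(n-d)}(1-\alpha)^{(n-d)/2}(e\alpha)^{d/2}(e/n)^n,$$
which is the claim. ∎

### Part (a)

By monotonicity take $\sigma=(1+\varepsilon)\sigma_*$. We first show that
$$\mathbb P_1(\tilde\beta\text{ is near})\to0.\tag{21}$$

In regimes I–IV, condition on $(X,Y,\tilde\beta)$. Then $\beta_*$ has $\nu$-density $L_\beta/L$. By (16),
$$\mathbb P_1\big(\tilde\beta\text{ is near},\ L_{\beta_*}/L\le e^{(1-c/2)\Theta}\big)\le e^{(1-c/2)\Theta}\theta_0^{d-1}\to0.$$
The second condition holds w.h.p., by Lemma 7 and tightness of $1/L$.

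In regime V, suppose $\tilde\beta$ is near. By (20) and (B2), outside an event of vanishing probability, $\pi_*$ lies in a list of $e^{o(n)}$ permutations determined by $(Y,\tilde\pi)$. By Lemma 8, w.h.p. the posterior probability of $\pi_*$ is at most $e^{-cn}$. Conditioning on $(X,Y,\tilde\pi)$ shows that both happen with probability at most $e^{o(n)-cn}$. This proves (21).

By (21) and Lemma 6, $L_{\rm far}/L\to1$ in probability. Hölder's inequality gives
$$1-o(1)=\mathbb E_1(L_{\rm far}/L)^{1/3}\le(\mathbb E_1L_{\rm far})^{1/3}\,(\mathbb E_1L^{-1/2})^{2/3}.$$
So the Hellinger affinity $\mathbb E_1L^{-1/2}$ tends to $1$, and $\mathrm{TV}\to0$.

Since $\tilde\beta$ is far w.h.p., every unit-vector estimator satisfies
$$\mathbb E_1\langle\hat\beta,\beta_*\rangle^2\le\mathbb E_1\big\|\mathbb E_1[\beta_*\beta_*^\top\mid X,Y]\big\|_F\le\big(\mathbb E_1\langle\tilde\beta,\beta_*\rangle^2\big)^{1/2}\to0.$$

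For the permutation, consider the part of $L_{\rm far}$ that comes from permutations agreeing with $\pi_*$ in at least $k$ places. Apply the identity in (18) term by term, and take a union over $k$-sets of agreements. Each agreement contributes $\mathbb E\ell_{\rho^2t}(Y_i,Y_i)=(1-\rho^2t)^{-1}\le2$. Bound (i) handles the other indices. So this part has expectation at most
$$\binom nk\frac{(n-k)!}{n!}\,2^k(1+o(1))=\frac{2^k(1+o(1))}{k!}.$$
Hence $\tilde\pi$ and $\pi_*$ agree in $O_P(1)$ places.

With $p_{ij}=\mathbb P_1(\pi_*(i)=j\mid X,Y)$, this gives $\mathbb E_1\sum p_{ij}^2=o(n)$. By Cauchy–Schwarz, any $\hat\pi$ has at most $(n\,\mathbb E_1\sum p_{ij}^2)^{1/2}=o(n)$ expected agreements. ∎

### Part (b)

*Detection in regimes I–III.* Let $\rho_1,s_1$ correspond to the noise level $(1-\varepsilon/2)\sigma_*$, and build the bins of Section 3 for $s_1$. By (14) and the computation in Lemma 7, we can fix $A$, $\delta$ and $c>0$ so that $G\ge(1+2c)\Theta$.

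Let $\eta>0$ be a small constant, and add noise to $Y$ so that $s=(1-\eta)s_1$. Take an $\eta s_1$-net of the sphere of size at most $(C/\eta s_1)^d=e^{(1+o(1))\Theta}$; a normalized cubic grid will do. For each net point $\beta$, form $\widetilde W$ from the samples $X\beta$ and $Y$, and compute
$$\mathcal T_\beta=\frac{g_{\rho_1}(\widetilde W)}{p(F)\,p(F')}.$$
Reject $\mathbb P_0$ if some $\mathcal T_\beta\ge e^{(1+c)\Theta}$. Since $\mathbb E_0\mathcal T_\beta\le1$, a union bound shows that the type I error vanishes.

Under $\mathbb P_1$, condition on $\beta_*$ and take the nearest net point $\beta$. The two samples then have correlation $r=\rho t$, with $(1-\eta)^2s_1^2\le1-r^2\le s_1^2$. For functions $f,f'$ with Hermite coefficients $f_k,f'_k$,
$$\mathrm{Var}(f(U)+f'(V))=\tfrac12\sum_{k\ge1}\big[(1+r^k)(f_k+f'_k)^2+(1-r^k)(f_k-f'_k)^2\big].$$
Also $0\le r^k-\rho_1^k\le(r-\rho_1)/(1-r)\le C\eta$. Hence $\widetilde\Sigma_r\preceq(1+C\eta)\widetilde\Sigma_{\rho_1}$. Since $\mathbb EW$ does not depend on the correlation, $Q_{\rho_1}\le(1+C\eta)Q_r$. By (11) and (12),
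$$\log\mathcal T_\beta=G+K-\tfrac12Q_{\rho_1}+o_P(K)\ge G-C\eta K-o_P(K).$$
As $K\asymp\Theta$, the test rejects w.h.p. when $\eta$ is small.

Each $\mathcal T_\beta$ costs $O(nd)+\mathrm{poly}(K)$ arithmetic operations. In regimes I and II, $d$ and $K$ are $O(\log n)$. The net has size $n^{o(1)}$ in regime I and $n^{O(1)}$ in regime II. This gives the stated running times.

For the rest of the proof, add noise so that $\sigma=(1-\varepsilon)\sigma_*$.

*Detection in regime IV.* The normalized terms of $L_{\beta_*}$ form the law of $\pi_*$ given $(X,Y,\beta_*)$. So w.h.p. at least half of $L_{\beta_*}$ comes from permutations with $\|\pi Y-\rho X\beta_*\|\le2s\sqrt n$. Moving $\beta$ by at most $s/\log n$ changes each such term by a factor $e^{o(n)}$. The cap of this radius has measure at least $e^{-(1+o(1))\Theta}$. By Lemma 7, $L\to\infty$ in $\mathbb P_1$-probability, which is equivalent to $\mathrm{TV}\to1$.

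*Detection in regime V.* By Lemma 8, $L\ge L^{\pi_*}\to\infty$ in $\mathbb P_1$-probability.

*Estimation.* In every regime we now know that $L\to\infty$ in $\mathbb P_1$-probability. By Lemma 6, $(L_{\rm int}+L_{\rm far})/L\to0$. Thus w.h.p. $\tilde\beta$ is near and $\|\tilde\beta-\beta_*\|\le2\theta_0\to0$. ∎

## 6. Proof of Theorem 2

Even when $\beta_*$ is known, almost exact recovery requires $\sigma=o(n^{-1})$ and exact recovery requires $\sigma=o(n^{-2})$. This is [WWXY, Theorem 3] in dimension one; see [LWX, Section 3]. We prove sufficiency, relabelling $Y$ so that $\pi_*$ is the identity.

### Almost exact recovery

In regime V, the last paragraph of Section 5, together with (20) and (B2), shows that $\tilde\pi$ makes $o(n)$ errors.

To cover the other regimes and the last sentence of the theorem, we analyze least squares. Let $\hat\pi$ minimize $\operatorname{dist}(\pi Y,\operatorname{col}X)$. Assume $ns\to0$, and in regime V also $\sigma\le c\sigma_*$.

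Condition on $U=X\beta_*$ and $Y$, and assume that $\mathcal G$ holds and $\|Z\|\le2\sqrt n$. The identity then has objective value at most $2s\sqrt n$. Define $y_\pi$ by $\operatorname{dist}(\pi Y,\mathbb RU)=y_\pi\sqrt n$. The projection of $\operatorname{col}X$ onto $U^\perp$ is a uniformly random $(d-1)$-dimensional subspace. Hence
$$\operatorname{dist}^2(\pi Y,\operatorname{col}X)\sim ny_\pi^2\cdot\mathrm{Beta}\big(\tfrac{n-d}2,\tfrac{d-1}2\big).$$
This is at most $4s^2n$ with probability at most $C^n(s/y_\pi)^{n-d}$.

Suppose $y\ge s$ and $y_\pi\le2y$. Since $\|\pi Y\|=\|Y\|$, the vector $\pi Y$ is within $Cy\sqrt n$ of $Y$ or of $-Y$. Rearrangements close to $-Y$ are close to each other, so by (B1) there are at most $C^n(1+ny)^n$ such permutations.

Put $y_0=\sqrt{s/n}$ and sum over the shells $y<y_\pi\le2y$, where $y=2^ky_0\le2$. This gives
$$\mathbb P(y_{\hat\pi}>y_0)\le\sum_yC^n(1+ny)^n(s/y)^{n-d}\le C_1^n\big[(ns)^{(n-d)/2}+n^d(ns)^{n-d}\big].$$
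In regimes I–IV, $n^d=e^{O(n)}$, so the bound vanishes. In regime V, $n^d(n\sigma_*)^{n-d}=e^{O(n)}$, so it vanishes when $c$ is small.

Thus $\hat\pi Y$ is within $o(n^{-1/2})$ of $Y$ or of $-Y$. The second case forces $\sum_iY_i=o(1)$, which has vanishing probability. In the first case, (B2) shows that $\hat\pi$ makes $o(n)$ errors.

### From almost exact to exact recovery

Now let $s=o(n^{-2})$, and let $\hat\pi$ be any estimator that makes $o(n)$ errors w.h.p. Write $b_*=\rho\beta_*$. Choose small constants $\eta,c>0$ so that w.h.p. every set of at least $(1-2\eta)n$ rows of $X$ forms a matrix with least singular value at least $c\sqrt n$. This is possible by Gaussian concentration of the least singular value and a union bound over row sets. The estimator has three steps.

1. Let $(b_1,\mathcal S)$ minimize $\|(\hat\pi Y-Xb)_{\mathcal S}\|$ over $b\in\mathbb R^d$ and index sets with $|\mathcal S|\ge(1-\eta)n$. The minimum is at most $2s\sqrt n$. Restricting to the correctly matched indices of $\mathcal S$ gives $\|b_1-b_*\|\le Cs$.

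2. Let $\pi_1$ minimize $\|\pi Y-Xb_1\|$. Then $\|\pi_1Y-Y\|\le Cs\sqrt n=o(n^{-3/2})$. Call a response *isolated* if no other response is within $n^{-2}\|Y\|$ of it. W.h.p. $\pi_1$ matches every isolated response correctly. On $\mathcal G$, all but $O(\sqrt n)$ responses are isolated.

3. Let $b_2$ be the least-squares fit on the isolated responses and their partners under $\pi_1$. Match the remaining responses to the remaining rows in the order of $\langle X_i,b_2\rangle$.

W.h.p. $b_2$ equals the fit $b^\circ$ that uses the true partners of the isolated responses, and $\|b^\circ-b_*\|\le Cs$.

Condition on $U$, on $Y$, and on the rows that belong to isolated responses. This determines $b^\circ$. The isolated set depends only on $Y$, so the components of the other rows orthogonal to $\beta_*$ are still independent standard Gaussians.

For two such rows, $\langle X_i-X_j,b^\circ\rangle$ is normal with mean $(1+o(1))(U_i-U_j)$ and variance at most $Cs^2$. Its sign differs from that of $U_i-U_j$ with probability at most $e^{-c(U_i-U_j)^2/s^2}$. This bound has expectation $O(s)$. Likewise, $Y_i-Y_j$ and $U_i-U_j$ have different signs with probability $O(s)$.

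A union bound over pairs gives failure probability $O(n^2s)+o(1)\to0$. Neither least squares nor these three steps uses $\sigma$ or the scale of $Y$, and their analysis holds for each fixed $(\beta_*,\pi_*)$. ∎

## 7. Proof of Proposition 4

The supremum equals the $L^2(\mathbb P_0)$ norm of the projection of $L$ onto polynomials of degree at most $D$. The case $\sigma=0$ follows by continuity. In (2), the term $\psi_\lambda(X\beta)\psi_\lambda(Y)$ has pure Hermite degree $2|\lambda|$. So the squared norm is
$$\sum_{|\lambda|\le D/2}\rho^{2|\lambda|}\int t^{|\lambda|}\,d\nu .$$

For fixed $t$, the sum is at most $\sum_\lambda|t|^{|\lambda|}=\mathbb EL_{|t|}(Y,Y)$. Put $\theta_1=5/\sqrt{d\log d}$. The proof of Lemma 6, using only the untruncated bound (i), shows that the region $\theta>\theta_1$ contributes at most $1+o(1)$.

An integer $m$ has at most $e^{\pi\sqrt{2m/3}}$ partitions. By (16), the region $\theta\le\theta_1$ therefore contributes at most
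$$(D+1)\,e^{\pi\sqrt{D/3}}\,\theta_1^{d-1}\le\exp\Big(\tfrac12\big(\sqrt{1-\varepsilon}-1+o(1)\big)\,d\log d\Big)\to0 .$$
The constant polynomial gives the matching lower bound. ∎
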